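\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ddd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\Lie}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\diag}{\operatorname{diag}}

\title{Nijenhuis Geometry by Elementary Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short self-contained proofs of three principal theorems of \emph{Nijenhuis Geometry} by Bolsinov, Konyaev and Matveev: the splitting theorem, the linearisation theorem at singular points of diagonal type, and the constancy of non-real eigenvalues on closed manifolds. The theorems of Mergelyan, Artin and Newlander--Nirenberg, on which the original proofs rest, are not needed. Linearisation is reduced to one application of the implicit function theorem. It therefore also holds in the smooth category in every dimension, a case which that paper left open.
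\end{abstract}

\section{Introduction}

How much analysis is needed to understand a field of endomorphisms whose Nijenhuis tensor vanishes?

\begin{Definition}
A $(1,1)$-tensor field $L$ on a manifold $M$ is a \emph{Nijenhuis operator} if
$$
\mathcal N_L(\xi,\eta):=L^2[\xi,\eta]+[L\xi,L\eta]-L[L\xi,\eta]-L[\xi,L\eta]=0
$$
for all vector fields $\xi,\eta$.
\end{Definition}

A.\,Bolsinov, A.\,Konyaev and V.\,Matveev \cite{BKM} study such operators from three points of view. They do not single out one main theorem, so we prove a principal result of each kind, in full generality.

\begin{enumerate}
\item Local structure: $L$ splits into a direct sum along any coprime factorisation of its characteristic polynomial \cite[Theorem 3.1]{BKM}.
\item Singularities: a formal or real analytic Nijenhuis perturbation of $\diag(x_1,\dots,x_n)$ by higher order terms is linearisable \cite[Theorem 5.1]{BKM}.
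\item Global behaviour: on a closed connected manifold, the non-real eigenvalues of $L$ and their multiplicities are constant \cite[Theorem 6.1]{BKM}.
\end{enumerate}

Let us compare our arguments with the earlier ones.

The first result also appears in \cite{BM1} and in the appendix of F.-J.\,Turiel's paper \cite{Turiel}, where it is described as folklore. It was recently extended to Haantjes operators \cite{BKMH}. The proof in \cite{BKM} constructs analytic functions of $L$ by Mergelyan's theorem and shows that they are Nijenhuis. It also uses the integrability of the image of a Nijenhuis operator. We keep from it the use of spectral projectors, but replace these preparations by a single identity, \eqref{eq:key} below. Its polynomial counterpart occurs in the proof of \cite[Proposition 2.1]{BKM}. Here our contribution is a shortcut in a known argument.

For the second result the method is different. In \cite{BKM} the nonlinear terms are removed one degree at a time, and convergence is then deduced from Artin's approximation theorem. M.\,Manenti and S.\,Scapucci \cite{MS} follow the same scheme for other linear parts in dimension three. We obtain the eigenvectors of $L$ all at once, from a finite system of algebraic equations in the first derivatives of $L$. There is no iteration and no convergence problem, and the same proof covers the formal, analytic and smooth cases. The smooth case is due to Konyaev \cite{K} for $n=2$. For $n\ge3$ it was left open in \cite[Remark 5.1]{BKM}, and we know of no earlier solution.

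The third result was first obtained by Bolsinov and Matveev \cite{BM2} for operators arising from geodesically equivalent metrics. From \cite{BM2,BKM} we borrow the idea of applying a maximum principle to the sum of a cluster of eigenvalues. In \cite{BKM} one first splits $L$, then introduces complex coordinates, which requires the Newlander--Nirenberg theorem, and then proves that $L$ is holomorphic. We show that all three steps can be omitted, since the trace of \eqref{eq:key} already gives Cauchy--Riemann equations for this sum. The maximum principle for such equations is known not to require integrability, see e.g.\ \cite[Appendix A]{BL}, and we include its proof.

Section \ref{s:basic} contains the identity just mentioned. The three theorems are proved in Sections \ref{s:split}, \ref{s:lin} and \ref{s:glob}, which are independent of each other. Apart from linear algebra and calculus, we use only the Frobenius theorem in Section \ref{s:split} and the implicit function theorem in Section \ref{s:lin}. No result of \cite{BKM} is assumed. All objects are $C^\infty$ unless stated otherwise.

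\section{Basic identities}\label{s:basic}

\subsection{Two forms of the Nijenhuis condition}

The Lie derivative of $L$ is given by $(\Lie_\xi L)\eta=[\xi,L\eta]-L[\xi,\eta]$. Hence $\mathcal N_L=0$ means that
\begin{equation}\label{eq:lie}
\Lie_{L\xi}L=L\,\Lie_\xi L
\end{equation}
for every vector field $\xi$. By linearity, $\xi$ may be complex.

In local coordinates, let $\partial_\xi L=\sum_k\xi^k\,\partial L/\partial x_k$ denote the directional derivative of the matrix $L$. Evaluating $\mathcal N_L$ on constant vector fields, we get
\begin{equation}\label{eq:coord}
(\partial_{L\xi}L)\eta-(\partial_{L\eta}L)\xi=L\bigl((\partial_\xi L)\eta-(\partial_\eta L)\xi\bigr).
\end{equation}
This relation is bilinear in $\xi,\eta$ at each point, so it remains valid when they depend on $x$.

\subsection{Spectral projectors}

Choose some of the eigenvalues of $L(p)$ and surround them by disjoint closed discs containing no other eigenvalues of $L(p)$. Let $\Gamma$ be the positively oriented boundary of the union of these discs. On a small connected neighbourhood $U$ of $p$, the resolvent $R_t=(t\,\Id-L)^{-1}$ exists for all $t\in\Gamma$, and
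$$
P=\frac1{2\pi\ii}\oint_\Gamma R_t\,\ddd t
$$
is a smooth endomorphism of the complexified tangent bundle. As one sees from the Jordan form, $P$ is the projector onto the generalised eigenspaces of the eigenvalues inside $\Gamma$, along the remaining ones \cite[Chapter I, \S5]{Kato}. It commutes with $L$, and its rank $\tr P$ is constant on $U$. The smooth function $\tr(PL)$ is the sum of the eigenvalues inside $\Gamma$, counted with multiplicities.

\begin{Proposition}\label{p:key}
Let $L$ be a Nijenhuis operator and $\xi$ a complex vector field on $U$ with $P\xi=0$. Then
$$
{\rm(a)}\ \ P\,\Lie_\xi L=0,\qquad
{\rm(b)}\ \ P\,\Lie_\xi P=0,\qquad
{\rm(c)}\ \ \xi\bigl(\tr(PL)\bigr)=0 .
$$
\end{Proposition}

\begin{proof}
By \eqref{eq:lie}, $\Lie_{(t\,\Id-L)\eta}L=(t\,\Id-L)\Lie_\eta L$ for constant $t$. Substituting $\eta=R_t\xi$ gives $\Lie_{R_t\xi}L=R_t\,\Lie_\xi L$. Integration over $\Gamma$ yields
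\begin{equation}\label{eq:key}
\Lie_{P\xi}L=P\,\Lie_\xi L ,
\end{equation}
and (a) follows. Denote $\Lie_\xi$ by a prime. Then $PR_t'=PR_tL'R_t=R_t(PL')R_t=0$, and integration gives (b). Finally, since $P=P^2$ commutes with $L$,
$$
\bigl(\tr(P^2L)\bigr)'=2\tr(PP'L)+\tr(PL')=0 . \qedhere
$$
\end{proof}

\section{The splitting theorem}\label{s:split}

\begin{Theorem}[{\cite[Theorem 3.1]{BKM}}]\label{t:split}
Let $L$ be a Nijenhuis operator. Suppose that near $p$ its characteristic polynomial is a product $\chi_1\chi_2$ of real monic polynomials which have smooth coefficients and are coprime at each point. Then the complementary distributions $\mathcal D_i=\Ker\chi_i(L)$ are integrable, so there are local coordinates $(x,y)$ such that the fields $\partial_{x_j}$ span $\mathcal D_1$ and the fields $\partial_{y_k}$ span $\mathcal D_2$. In any such coordinates,
$$
L(x,y)=\begin{pmatrix}L_1(x)&0\\0&L_2(y)\end{pmatrix},
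$$
where $L_1$ and $L_2$ are Nijenhuis operators.
\end{Theorem}

\begin{proof}
Let $P$ be the spectral projector for the roots of $\chi_2$. It is real, with kernel $\mathcal D_1$ and image $\mathcal D_2$. For sections $\xi,\eta$ of $\mathcal D_1$, Proposition \ref{p:key}(b) gives
$$
0=P(\Lie_\xi P)\eta=P[\xi,P\eta]-P^2[\xi,\eta]=-P[\xi,\eta].
$$
By the Frobenius theorem $\mathcal D_1$ is integrable, and by symmetry so is $\mathcal D_2$. Independent first integrals $x$ of $\mathcal D_2$ and $y$ of $\mathcal D_1$ form the required coordinates.

In any such coordinates $L$ is block-diagonal, because both distributions are invariant. Proposition \ref{p:key}(a) with $\xi=\partial_{x_j}$ reads $\partial L_2/\partial x_j=0$. Symmetrically, $\partial L_1/\partial y_k=0$. Restricting \eqref{eq:coord} to $\xi,\eta\in\mathcal D_i$ shows that $L_i$ is Nijenhuis.
\end{proof}

\section{Linearisation at singular points of diagonal type}\label{s:lin}

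In the terminology of \cite{BKM}, the next theorem says that the diagonal left-symmetric algebra is non-degenerate. Its formal and analytic cases are \cite[Theorem 5.1]{BKM}.

\begin{Theorem}\label{t:lin}
Let $L(x)=\diag(x_1,\dots,x_n)+O(|x|^2)$ be a formal, real analytic or smooth Nijenhuis operator at $0\in\R^n$. Then there is a change of variables $y=x+O(|x|^2)$ of the same class such that
$$
\Bigl(\frac{\partial y}{\partial x}\Bigr)\,L\,\Bigl(\frac{\partial y}{\partial x}\Bigr)^{-1}=\diag(y_1,\dots,y_n).
$$
\end{Theorem}

\begin{Remark}
The eigenvector equations degenerate completely at $x=0$, so we solve other equations instead. By the classical first order perturbation formula, the derivatives of the eigenvalues are the diagonal entries of $\partial_\xi L$ in an eigenbasis. If the theorem is true, these entries must therefore be the components of $\xi$ in the basis $\partial_{y_1},\dots,\partial_{y_n}$. We take this property as the definition of the basis.
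\end{Remark}

\begin{proof}
For an invertible matrix $V$ with columns $v_1,\dots,v_n$, put
$$
\ell^i_j=\bigl(V^{-1}LV\bigr)^i_j,\qquad
T^i_{jk}=\bigl(V^{-1}(\partial_{v_k}L)V\bigr)^i_j .
$$
These are functions of $(x,V)$. At $x=0$ we have $\partial_{v_k}L=\diag(v_k)$. In particular, $T^i_{jk}(0,\Id)$ equals $1$ if $i=j=k$ and $0$ otherwise. We do not use the summation convention.

\smallskip
\emph{Step 1: choice of the basis.} Consider the following $n^2$ equations for the $n^2$ entries of $V$:
\begin{equation}\label{eq:frame}
T^i_{ik}(x,V)=\delta^i_k,\qquad i,k=1,\dots,n .
\end{equation}
Let $V=\Id+W$ and $D=\diag(v_k)$. Then $V^{-1}DV=D+[D,W]+O(|W|^2)$. A commutator with a diagonal matrix has zero diagonal, so
$$
T^i_{ik}(0,\Id+W)=\delta^i_k+W^i_k+O(|W|^2).
$$
Thus $(0,\Id)$ solves \eqref{eq:frame}, and the derivative of the left hand side in $V$ at this point is the identity map. The implicit function theorem, which holds in each of the three classes, provides a solution $V(x)$ with $V(0)=\Id$. From now on $V=V(x)$.

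\smallskip
\emph{Step 2: $L$ is diagonal in this basis.} Let $i\ne j$. The $v_i$-component of \eqref{eq:coord} with $\xi=v_i$, $\eta=v_j$ is
$$
\sum_s\ell^s_i\,T^i_{js}-\sum_s\ell^s_j\,T^i_{is}=\sum_s\ell^i_s\,\bigl(T^s_{ji}-T^s_{ij}\bigr).
$$
By \eqref{eq:frame}, the second sum equals $\ell^i_j$. In the other two sums the terms with $s=i$ cancel each other, since $T^i_{ij}=0$. Hence
$$
\ell^i_j=\sum_{s\ne i}\Bigl(T^i_{js}\,\ell^s_i+\bigl(T^s_{ij}-T^s_{ji}\bigr)\,\ell^i_s\Bigr).
$$
Only off-diagonal entries of $\ell$ occur here. Each coefficient $T$ carries the two distinct indices $i,j$, and so vanishes at $x=0$. The vector $w$ of off-diagonal entries therefore satisfies a linear system $w=K(x)w$ with $K(0)=0$. The matrix $\Id-K$ is invertible near $0$ (or over the ring of formal series), so $w=0$. Thus
$$
V^{-1}LV=\Lambda=\diag\bigl(y_1(x),\dots,y_n(x)\bigr),
$$
where the functions $y_i=\ell^i_i$ have the same class as $L$ and vanish at $0$.

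\smallskip
\emph{Step 3: the basis is the coordinate basis of $y$.} Differentiating $L=V\Lambda V^{-1}$, we get
$$
V^{-1}(\partial_{v_k}L)V=\partial_{v_k}\Lambda+[V^{-1}\partial_{v_k}V,\Lambda].
$$
Again the commutator has zero diagonal, so $\partial_{v_k}y_i=T^i_{ik}=\delta^i_k$. In other words, $\partial y/\partial x=V^{-1}$. Together with $V(0)=\Id$ and $V^{-1}LV=\Lambda$, this is the assertion.
\end{proof}

\section{Non-real eigenvalues on closed manifolds}\label{s:glob}

\subsection{A maximum principle}

In the next lemma $J$ is an arbitrary real operator field. It need not be Nijenhuis or satisfy $J^2=-\Id$. For almost complex structures compare \cite[Theorem A.1]{BL}.

\begin{Lemma}\label{l:max}
Let $a=u+\ii v$ be a smooth function on a connected open set $U\subset\R^n$ such that $\ddd a\circ J=\ii\,\ddd a$. If $v$ attains its maximum in $U$, then $a$ is constant.
\end{Lemma}

\begin{proof}
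By assumption, $\xi u=(J\xi)v$ and $\xi v=-(J\xi)u$ for every real vector field $\xi$. For $X_j=\partial_{x_j}$ and $Y_j=JX_j$ this gives
$$
X_j^2v+Y_j^2v=-X_jY_ju+Y_jX_ju=-\bigl(J[X_j,Y_j]\bigr)v .
$$
So $Ev=0$ for the elliptic operator $E=\sum_j\bigl(X_j^2+Y_j^2+J[X_j,Y_j]\bigr)$. By E.\,Hopf's maximum principle \cite[Theorem 3.5]{GT}, $v$ is constant, and then $\ddd u=\ddd v\circ J=0$.

For completeness we recall Hopf's argument. Suppose that $\max v=0$ and $v\not\equiv0$. Enlarge a ball in $\{v<0\}$, centred near $\{v=0\}$, until it touches that set, and then shrink it towards a point of contact $q$. We obtain a closed ball $B\subset U$, with centre $z$ say, on which $v$ vanishes only at $q\in\partial B$. Let $B'\subset U$ be a closed ball centred at $q$ with $z\notin B'$. Put $\rho=|x-z|^2$ and $h=e^{-k\rho}-e^{-k\rho(q)}$. For large $k$,
$$
Eh\ge(4k^2\rho-kE\rho)\,e^{-k\rho}>0\quad\text{on }B'.
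$$
We have $v<0$ on the compact set $\partial B'\cap B$, and $h<0$ outside $B$. So for small $\varepsilon>0$ the function $v+\varepsilon h$ is negative on $\partial B'$. It vanishes at $q$, and hence has an interior maximum in $B'$. There $E(v+\varepsilon h)\le0$, which contradicts $Ev=0$ and $Eh>0$.
\end{proof}

\subsection{Non-real eigenvalues are constant}

\begin{Theorem}[{\cite[Theorem 6.1]{BKM}}]\label{t:glob}
Let $L$ be a Nijenhuis operator on a closed connected manifold $M$. If $\lambda\in\C\setminus\R$ is an eigenvalue of $L$ at one point, then it is an eigenvalue at all points, and its algebraic multiplicity is constant.
\end{Theorem}

\begin{proof}
Call a number \emph{persistent} if it is an eigenvalue of the same multiplicity at all points of $M$. Let $\Sigma\subset\C$ consist of all the other eigenvalues of the operators $L(x)$, $x\in M$. Dividing the characteristic polynomial by the factors belonging to the persistent eigenvalues leaves a monic polynomial with continuous coefficients, whose roots sweep out $\Sigma$. So $\Sigma$ is compact. It is also invariant under conjugation. We have to prove that $\Sigma\subset\R$.

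Suppose not. Among the points of $\Sigma$ with the largest imaginary part, let $\lambda$ be the one with the largest real part. Then $\operatorname{Im}\lambda>0$. Let $p$ be any point at which $\lambda$ is an eigenvalue, and let $m$ be its multiplicity there. Take a closed disc around $\lambda$ in the open upper half-plane which contains no other eigenvalue of $L(p)$, and hence no persistent one. Let $P$ be its spectral projector, defined on a coordinate ball $U$ around $p$. For $x\in U$ the disc contains exactly $m$ eigenvalues $\lambda_1,\dots,\lambda_m$ of $L(x)$, counted with multiplicities, and they all lie in $\Sigma$. Therefore the imaginary part of
$$
a=\tr(PL)=\lambda_1+\dots+\lambda_m
$$
attains its maximum $m\operatorname{Im}\lambda$ at $p$.

The projector $\bar P$ corresponds to the conjugate disc, so $P\bar P=0$. Hence the real operator $J=\ii(P-\bar P)$ satisfies $P(J\xi-\ii\xi)=0$ for all $\xi$. By Proposition \ref{p:key}(c), $\ddd a\circ J=\ii\,\ddd a$, and Lemma \ref{l:max} gives
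$$
\lambda_1+\dots+\lambda_m=m\lambda\quad\text{on }U .
$$
Comparing first the imaginary and then the real parts, we see from the choice of $\lambda$ that $\lambda_1=\dots=\lambda_m=\lambda$ on $U$.

Thus the non-empty closed set $\{x\in M\mid\det(\lambda\,\Id-L(x))=0\}$ is open, and the multiplicity of $\lambda$ is locally constant on it. As $M$ is connected, $\lambda$ is persistent. This contradicts $\lambda\in\Sigma$.
\end{proof}

\section{Conclusion and a further question}

Theorems \ref{t:split} and \ref{t:glob} both come from the identity \eqref{eq:key}, and the second needs no local normal form at all. Theorem \ref{t:lin} comes from the fact that, once the first derivatives of $L$ are given, the Nijenhuis condition \eqref{eq:coord} is a \emph{linear} equation for $L$ itself. It would be interesting to find analogues of \eqref{eq:frame} for other linear parts, for instance those treated in \cite{MS}, and to use them for smooth linearisation.

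\end{document}
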